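\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\VMHS}{VMHS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb{Z}}
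\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wh}{\widehat}

\title{The Hodge theoretic section conjecture for families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we answer Xu's Hodge theoretic section question for every smooth projective family $f\colon X\to B$ of curves of genus at least $2$ over a smooth complex variety. Xu proved that the map from algebraic sections of $f$ to sections of the pullback functor on admissible integral variations of mixed Hodge structure is injective. We show that it is a bijection if and only if $f$ has no constant section. In particular, it is a bijection for every Kodaira fibration, and more generally for every non-isotrivial family, with no condition on the monodromy or on the base.
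\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we prove a form of Grothendieck's section conjecture over the complex numbers, with Hodge theory in the role of Galois theory. We start with the arithmetic statement. A smooth projective curve $C$ of genus at least $2$ over a finitely generated field $k$ of characteristic $0$ gives an extension
\[
1\to \pi_1^{\text{\'et}}(C_{\overline k})\to \pi_1^{\text{\'et}}(C)\to \Gal(\overline k/k)\to 1 .
\]
Every rational point splits it, and Grothendieck \cite{Gro97} predicted that every conjugacy class of splittings arises from exactly one rational point. Xu \cite{Xu24} proposed two complex analogues, in which the curve over $k$ is replaced by a family.

\begin{definition}
A \emph{family of curves} is a smooth projective morphism $f\colon X\to B$ to a smooth connected complex variety, whose fibers are connected curves of genus $g\geq 2$. An algebraic section $s$ is \emph{constant} if the pointed curves $(X_b,s(b))$, $b\in B$, are all isomorphic.
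\end{definition}

Only an isotrivial family can have a constant section. The basic non-isotrivial examples are the Kodaira fibrations, for which $B$ is a projective curve.

\textbf{The topological question}. The first analogue is the map $\sec_{\text{top}}$ from algebraic sections of $f$ to splittings of $\pi_1(X)\to\pi_1(B)$, taken up to conjugation by $\pi_1(X_b)$. Xu showed that it is injective for Kodaira fibrations whose monodromy has no invariants on $H^1(X_b,\Z)$. In an appendix to the same paper, Lee and Serv\'an showed that it need not be surjective. So one needs an invariant which sees the complex structure.

\textbf{The Hodge theoretic question}. Let $\VMHS_\Z(X)$ be the abelian tensor category of admissible, graded-polarizable $\Z$-variations of mixed Hodge structure on $X$. A \emph{section functor} is an exact additive tensor functor $\Phi\colon \VMHS_\Z(X)\to\VMHS_\Z(B)$ such that $\Phi\circ f^*$ is isomorphic to the identity as a tensor functor. Pulling back along sections defines a map
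\[
\sec_{\text{Hdg}}\colon\{\text{algebraic sections of }f\}\to\{\text{section functors}\}/\text{isomorphism}.
\]

\begin{question}[{\cite[Question 5.1.3]{Xu24}}]\label{q:main}
Is $\sec_{\text{Hdg}}$ a bijection?
\end{question}

Xu proved injectivity for all families of curves \cite[Prop.~5.2.1]{Xu24} and left surjectivity open. Our main result is a complete answer for these families.

\begin{theorem}[see Cor.~\ref{cor:bijective} and Prop.~\ref{prop:counter}]\label{thm:main}
Let $f\colon X\to B$ be a family of curves. Then $\sec_{\text{Hdg}}$ is a bijection if and only if $f$ has no constant section. In particular, it is a bijection whenever $f$ is not isotrivial, and hence for every Kodaira fibration.
\end{theorem}

The base may have any dimension and need not be proper. The weak form of the conjecture holds with no exception, although its topological counterpart is false by \cite[Section 4]{Xu24}.

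\begin{corollary}[see Cor.~\ref{cor:weak}]
A family of curves has an algebraic section if and only if it has a section functor.
\end{corollary}

The proof also removes the monodromy hypothesis from Xu's theorem on $\sec_{\text{top}}$, and does so even for profinite fundamental groups (Cor.~\ref{cor:top}). For discrete groups and a one-dimensional base, this can already be deduced from the rigidity theorem of Imayoshi and Shiga \cite{IS88}.

To our knowledge, surjectivity was previously known only for the universal curve, where both sets are empty. As reported in \cite{Xu24}, Hain's method in \cite{Hai11} applies to $B=\mc M_g$ with $g>4$, and \cite{Xu25} treats $g\geq 3$ in a $\Q$-linear formulation. In related directions, Luo and Watanabe \cite{LW26} prove the arithmetic section conjecture for generic pointed curves, and Wang \cite{Wan26} proves an analogue in non-abelian Hodge theory of Mochizuki's theorem on dominant maps of curves.

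\textbf{Outline of the proof}. A section functor gives a splitting of profinite fundamental groups, together with a compatible system of degree one divisor classes $\nu_Y$ on the neighbourhoods $Y$ of the splitting (Section \ref{sec:functors}). By reducing modulo large primes, we show that each $Y$ meets the translate by $\nu_Y$ of the Manin kernel of its Jacobian. A computation with Green's functions on cyclic covers shows that these intersections shrink to a single point in the tower. This point is an algebraic section $s$ (Section \ref{sec:weak}). It remains to compare $\Phi$ with $s^*$ on \emph{all} variations, including those of infinite monodromy. For this we prove, using Higgs fields, that a non-constant section has trivial centralizer in the Tannakian group of the fiber (Section \ref{sec:surj}). For a constant section the centralizer is large, and twisting by it gives counterexamples (Section \ref{sec:counter}).

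\begin{remark}
Several ingredients have earlier models. Neighbourhoods of a splitting are a standard tool, due to Nakamura and Tamagawa (see \cite{Sti13}), and Lemma \ref{lem:sigma} is an integral version of an observation in \cite{Xu25}. The idea of producing points from line bundles of degree prime to $p$ on neighbourhoods is Mochizuki's \cite{Moc99}. The relation between the Manin map and $p$-descent was studied by Buium and Voloch \cite{BV95}, and the finiteness argument in Lemma \ref{lem:finite} follows Buium \cite{Bui92}. Lemma \ref{lem:affine} rests on the classical affineness of the first jet space of a non-isotrivial curve (see \cite{MD84}).
\end{remark}

\begin{remark}
Our argument needs the classes $\nu_Y$ to be integral. It does not settle the variant of Question \ref{q:main} with rational coefficients which is posed in \cite{Xu25}.
\end{remark}

\section{Section functors and their neighbourhoods}\label{sec:functors}

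In this section, we collect the facts from Hodge theory that we need, and then extract some geometric data from a section functor.

\subsection{Preliminaries}
An object of $\VMHS_\Z(S)$ is a local system of finitely generated abelian groups, possibly with torsion, together with an admissible graded-polarizable variation of mixed Hodge structure on its rationalization. Tensor functors are symmetric. By a \emph{pullback} we mean an object pulled back from $B$. We use the following results.
\begin{enumerate}[(H1)]
\item The Deligne bigrading $H_\C=\bigoplus I^{p,q}$ of a mixed Hodge structure is functorial and compatible with tensor products. It gives an action of the torus $\mathbb T=(\C^\times)^2$ on $H_\C$, and an identification $H_\C=\Gr_FH_\C$. We always use the latter to view Higgs fields as acting on stalks.
\item The global flat sections of an admissible variation form a constant subvariation \cite[Prop.~4.19]{SZ85}, \cite{Sai90}.
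\item Admissible variations are the smooth mixed Hodge modules \cite[Theorem 3.27]{Sai90}. Hence direct images which are local systems are again admissible variations, and adjunction maps such as $f^*f_*V\to V$ are morphisms of variations.
\item For an abelian scheme $A$ over a smooth variety $S$, the group of algebraic sections is
\[
A(S)=\Ext^1_{\VMHS_\Z(S)}(\Z,H_1(A/S)).
\]
Indeed, extensions correspond to holomorphic sections, and algebraic sections give admissible extensions \cite[Lemma 5]{And92}. Conversely, the graph of an admissible section is the zero locus of an admissible normal function on $A$, so it is algebraic \cite{BP13}.
\end{enumerate}

Fix a family of curves $f\colon X\to B$, a fiber $C=X_b$ and a point $x\in C$. Write $\Lambda$, $\Pi$, $\Gamma$ for the fundamental groups of $C$, $X$, $B$. The sequence $1\to\Lambda\to\Pi\to\Gamma\to 1$ is exact, and remains so after profinite completion (see \cite[Lemma 4.1]{Hai11}).

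\begin{lemma}\label{lem:formal}\hfill
\begin{enumerate}
\item Let $V,V'\in\VMHS_\Z(B)$ and let $c\colon V_\C\to V'_\C$ be a map of local systems. Then $c_b$ commutes with the Higgs fields at $b$, and its conjugates under $\mathbb T$ are $\Gamma$-equivariant.
\item A tensor automorphism, or tensor derivation, of the functor $V\mapsto V_{x,\C}$ on $\VMHS_\Z(X)$ which is trivial on pullbacks commutes with every $\Lambda$-equivariant linear map $V_{x,\C}\to V'_{x,\C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=V^\vee\otimes V'$. In (1), $c$ lies in a constant subvariation of $H$ by (H2). The stalk of this subvariation is $\mathbb T$-stable and killed by the Higgs field. In (2), the $\Lambda$-equivariant maps form the stalk of the subobject $f^*f_*H$ of $H$, which is a pullback.
\end{proof}

\subsection{The profinite splitting and classes of degree one}
Let $\Phi$ be a section functor. We fix an isomorphism $\Phi\circ f^*\cong\mathrm{id}$ and treat it as an equality. Call a variation \emph{Artin} if it has finite monodromy and type $(0,0)$.

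\begin{lemma}\label{lem:sigma}
There are a continuous splitting $\sigma\colon\wh\Gamma\to\wh\Pi$ and an isomorphism of tensor functors
\[
\iota\colon \Phi(V)_b\otimes\wh\Z\xrightarrow{\ \sim\ }V_x\otimes\wh\Z
\]
which is the identity on pullbacks and carries the action of $\gamma\in\Gamma$ to that of $\sigma(\gamma)$. If $V$ is Artin, then so is $\Phi(V)$, and $\iota$ maps $\Phi(V)_b$ onto $V_x$.
\end{lemma}
\begin{proof}
Let $q\colon Y\to X$ be a non-empty finite \'etale cover. Then $q_*\Z$ is a dualizable, separable, commutative algebra containing the unit object, and $\Phi$ preserves these properties. So $\Phi(q_*\Z)_b$ is a non-zero finite \'etale $\Z$-algebra. By Minkowski's theorem it is a product of copies of $\Z$. Its automorphism group is finite, so the connected group $\mathbb T$ acts trivially and $\Phi(q_*\Z)$ is Artin. Every Artin object is a quotient of some $q_*\Z$, so $\Phi$ preserves Artin objects.

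By compactness we may choose ring homomorphisms $\Phi(q_*\Z)_b\to\Z$ compatibly for all pointed Galois covers. An Artin object $V$ trivialized by such a cover has a canonical isomorphism of $q_*\Z$-modules $V\otimes q_*\Z\cong V_x\otimes q_*\Z$. Apply $\Phi$, take stalks, and change base along the chosen homomorphism. Since constant objects are pullbacks, we get a tensor isomorphism $\iota\colon\Phi(V)_b\cong V_x$ on Artin objects.

A tensor automorphism of $V\mapsto V_x$ on Artin objects acts on each $(q_*\Z)_x$ by a permutation of $q^{-1}(x)$, so these automorphisms form the group $\wh\Pi$. Likewise, the restriction of $\iota$ to pullbacks is an element of $\wh\Gamma$. We make it trivial by composing $\iota$ with an element of $\wh\Pi$. The monodromy of the local systems $\Phi(V)$ then defines $\sigma$. For general $V$, apply this to the Artin objects $V/nV$ and use $\Phi(V/nV)=\Phi(V)/n\Phi(V)$.
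\end{proof}

\begin{definition}
A \emph{neighbourhood} is the pointed finite \'etale cover $Y\to X$ attached to a subgroup $N\sigma(\wh\Gamma)\subset\wh\Pi$, where $N\subset\wh\Lambda$ is open and characteristic.
\end{definition}

The neighbourhoods form a projective system of families of curves over $B$, and their fibers over $b$ are cofinal among the connected finite \'etale covers of $C$.

\begin{lemma}\label{lem:nu}
There are algebraic sections $\nu_Y\in\Pic^1_{Y/B}(B)$, one for each neighbourhood, such that $r_*\nu_{Y'}=\nu_Y$ for each transition map $r\colon Y'\to Y$.
\end{lemma}
\begin{proof}
Let $q\colon Y\to X$ be a neighbourhood. Its base point is fixed by $\sigma(\wh\Gamma)$, so evaluation there defines, through $\iota$, a morphism of algebras $\Phi(q_*\Z)\to\Z$ in $\VMHS_\Z(B)$. For $V\in\VMHS_\Z(Y)$ put
\[
\Phi_Y(V)=\Phi(q_*V)\otimes_{\Phi(q_*\Z)}\Z .
\]
This functor is a direct summand of $\Phi\circ q_*$, so it is exact. The identity $(qr)_*r^*V=q_*V\otimes_{q_*\Z}(qr)_*\Z$ gives $\Phi_{Y'}\circ r^*=\Phi_Y$. As $\Phi_X=\Phi$, each $\Phi_Y$ is the identity on pullbacks.

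By (H4), for each abelian scheme $A/B$ we get a homomorphism $\rho_Y\colon A(Y)\to A(B)$, which is natural in $A$ and $Y$ and fixes $A(B)$. Thus $\rho_Y$ is defined on every torsor which has a section, and commutes with affine maps. Now let $P$ be an $A$-torsor which acquires a section on a finite \'etale cover $B'\to B$. The Weil restriction $P'$ of $P_{B'}$ has a section, and $P$ is the fiber of $P'\to P'/A$ over a section. Hence $\rho_Y$ maps $P(Y)$ into $P(B)$. Passing to a common cover shows that this map is independent of $B'$ and commutes with affine maps of such torsors.

The torsor $\Pic^1_{Y/B}$ is of this kind: if the fibers have genus $g'$, it contains the finite \'etale scheme of $(2g'-2)$-th roots of the canonical class. Let $\nu_Y$ be the image under $\rho_Y$ of the tautological point $Y\to\Pic^1_{Y/B}$. The norm map $r_*$ sends the tautological point of $Y'$ to the pullback of that of $Y$, so $r_*\nu_{Y'}=\nu_Y$.
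\end{proof}

\section{Families of Jacobians and the weak section conjecture}\label{sec:weak}

In this section, we turn the classes $\nu_Y$ into an algebraic section. The goal is the following statement.

\begin{proposition}\label{prop:exist}
Let $\Phi$ be a section functor. Then either $f$ has a constant section, or the neighbourhoods have a compatible system of algebraic sections $s_Y\colon B\to Y$.
\end{proposition}

\subsection{The case of constant pairs}

\begin{lemma}\label{lem:isotrivial}
Suppose that for each neighbourhood $Y$, the pairs $(Y_{b'},\nu_Y(b'))$, $b'\in B$, are all isomorphic. Then $f$ has a constant section.
\end{lemma}
\begin{proof}
Each pair becomes constant on a finite \'etale cover of $B$. So $Y\to B$ has a finite monodromy group $G_Y\subset\Aut(Y_b)$, which fixes $\nu_Y(b)$ and surjects onto $G=G_X$. The kernel consists of deck transformations of $Y_b\to C$, so it acts freely. A line bundle whose class is fixed by a freely acting cyclic group descends to the quotient, so the order of the group divides its degree. Since $\nu_Y(b)$ has degree one, the kernel is trivial.

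Let $\Delta\supset\Lambda$ be the Fuchsian group of all lifts of elements of $G$ to the universal cover of $C$. Then $\varprojlim G_Y$ is a finite subgroup of $\wh\Delta$ mapping onto $G$. Every finite subgroup of the profinite completion of a finitely generated Fuchsian group is conjugate into that group \cite[Theorem 5.1]{BCR16}. So some finite subgroup of $\Delta$ maps onto $G$. It fixes a point of the upper half plane. Hence $G$ fixes a point of $C$, and this point defines a constant section.
\end{proof}

\subsection{Manin kernels and reduction modulo \texorpdfstring{$p$}{p}}
From now on, assume that some pair $(Y,\nu_Y)$ varies. Let $K=\C(B)$, and let $t\in K$ be a non-constant function pulled back from the coarse moduli space of such pairs. Complete it to a transcendence basis $t,t_2,\dots,t_d$. Let $\Omega\subset\overline K$ be the algebraic closure of $\C(t_2,\dots,t_d)$, and put $K_1=K\Omega$. (If $B$ is a curve, then $\Omega=\C$ and $K_1=K$.) Our pair is not defined over $\Omega$, so one of the following holds.
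\begin{enumerate}[(a)]
\item $X_{\overline K}$ is not defined over $\Omega$. Then no $Y_{\overline K}$ is, by the de Franchis--Severi theorem.
\item $X_{\overline K}$ is defined over $\Omega$. Then so is the whole tower, and $\nu_Y$ is not an $\Omega$-point for any sufficiently small $Y$. We discard the other neighbourhoods.
\end{enumerate}
We fix a field isomorphism $\Omega\cong\C$ and view $K_1$ as the function field of a complex curve. All analysis in the rest of this section takes place over this curve.

Let $J=J_Y$ be the Jacobian of $Y_{K_1}$, and let $J^\natural\to J$ be its universal vector extension. Let $J^\flat\subset J(\overline K)$ be the group of points having a non-zero multiple in the image of $A(\Omega)$, for some abelian variety $A/\Omega$ and some homomorphism $A_{\overline K}\to J_{\overline K}$. These points have locally constant Betti coordinates, i.e.\ they are locally constant in $H_1(\R)/H_1(\Z)$. We recall three facts, for which see \cite[Appendix]{BeP10}.
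\begin{enumerate}[(M1)]
\item The structure sheaf of $J^\natural$ has a derivation $D$ which extends $d/dt$ and is compatible with the group law. Thus, for a point $P$ with values in a differential field $(k,\partial)$, the tangent vector $\partial\circ P^*-P^*\circ D$, translated to the origin, defines a homomorphism $\ell\colon J^\natural(k)\to\Lie J^\natural\otimes k$.
\item Analytically, $J^\natural$ is the flat bundle with fiber $H_1(\C)/H_1(\Z)$, and the leaves of $D$ are its locally constant sections.
\item A point of $J(\overline K)$ lifts locally to a leaf if and only if it lies in $J^\flat$. This is Manin's theorem of the kernel \cite{Man63,Cha91}.
\end{enumerate}

Define
\[
T_Y=\{y\in Y(\overline K): y-\nu_Y\in J_Y^\flat\}.
\]
By Lemma \ref{lem:nu}, these sets form a projective system. They are stable under $\Gal(\overline K/K)$, since this group preserves $\Omega$. Embed $Y_{K_1}$ in $J$ by $y\mapsto y-\nu_Y$. Let $Y^\natural\subset J^\natural$ be its preimage, with ideal sheaf $I$, and let $Z\subset Y^\natural$ be the closed subscheme cut out by $I,DI,D^2I,\dots$.

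\begin{lemma}\label{lem:nonempty}
The scheme $Z$ is not empty.
\end{lemma}
\begin{proof}
We first claim that for every prime $p$ there are an extension $L/K_1$ of degree prime to $p$ and points $y\in Y(L)$, $Q\in J(L)$ with
\begin{equation}\label{eq:divisible}
y-\nu_Y=pQ .
\end{equation}
Choose a neighbourhood $r\colon Y'\to Y$ inducing zero on $H_1(-,\Z/p)$ of the fibers. Then $r_*\colon J_{Y'}\to J$ kills the $p$-torsion, so $r_*=p\psi$ for a homomorphism $\psi$. By Tsen's theorem, $\nu_{Y'}$ is the class of a divisor of degree one on $Y'_{K_1}$. Some closed point $y'$ in its support has degree prime to $p$. Take $y=r(y')$ and $Q=\psi(y'-\nu_{Y'})$.

Suppose that $Z$ is empty, so that $I,DI,\dots,D^mI$ generate the unit ideal for some $m$. Choose a finitely generated ring $R_0\subset\Omega$, a monic $h\in R_0[t]$, and a finite \'etale $R_0[t,1/h]$-algebra $R\subset K_1$ with $\Frac(R)\Omega=K_1$. After enlarging them, we may assume that $Y\subset J$, $J^\natural$ and $D$ spread out over $R$. We may also assume that $J$ is an abelian scheme, that $J^\natural$ is a vector extension of it satisfying (M1), and that $I,\dots,D^mI$ still generate the unit ideal.

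Let $p$ be a prime which is not invertible in $R_0$. There is a finitely generated field $\Omega_0$, with $R_0\subset\Omega_0\subset\Omega$, such that \eqref{eq:divisible} descends to an extension $L_0$ of $K_0=\Frac(R)\Omega_0$ of degree prime to $p$. Choose a discrete valuation of $\Omega_0$ which is non-negative on $R_0$ and has residue field $k_0$ of characteristic $p$. Extend it to $\Omega_0(t)$ by the Gauss valuation, and then to $K_0$. By the choice of $R$, the last extension is unramified and non-negative on $R$. The formula $\sum e_if_i=[L_0:K_0]$ provides a further extension to $L_0$ of residue degree prime to $p$. Its residue field $k$ is therefore separable over $k_0(t)$. So $d/dt$ extends to $k$, compatibly with $R\to k$.

By properness, \eqref{eq:divisible} specializes to $k$. Lift the specialization of $Q$ to $\widetilde Q\in J^\natural(k)$, and put $P=p\widetilde Q$. Then $P\in Y^\natural(k)$, and $\ell(P)=p\,\ell(\widetilde Q)=0$. Thus $P^*$ kills $I$ and commutes with the derivations. So it kills every $D^jI$, which is a contradiction.
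\end{proof}

\begin{lemma}\label{lem:finite}
The set $T_Y$ is finite and non-empty.
\end{lemma}
\begin{proof}
Over a small disc in general position, $Z$ is the union of the leaves contained in $Y^\natural$. By (M2), its fibers $Z_\tau$ are therefore all the same analytic subset of $H_1(\C)/H_1(\Z)$. We claim that $Z\to Y_{K_1}$ has finite image.

In case (a), suppose not. Choose a smooth algebraic curve $C'$ mapping to a general fiber $Z_0$ such that $C'\to Y_0$ is non-constant. For $\tau$ near $0$, the holomorphic map $C'\to Z_0=Z_\tau\to Y_\tau$ is also non-constant. It extends to the compactification of $C'$ by the big Picard theorem. By de Franchis--Severi, the curves $Y_\tau$ then fall into finitely many isomorphism classes, contrary to (a).

In case (b), a leaf in $Y^\natural$ projects to a constant point $a\in J$ such that $\nu_Y+a$ lies on $Y\subset\Pic^1_Y$. As $\nu_Y$ is not constant, $\nu_Y+a$ sweeps out a Zariski dense subset of the constant curve $Y$. So the difference of two such points $a$ stabilizes $Y$. A curve of genus at least $2$ has trivial stabilizer in its Jacobian, so $a$ is unique. This proves the claim.

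By (M3), $T_Y$ is contained in the image of $Z$, so it is finite. By Lemma \ref{lem:nonempty} and the claim, some leaf projects to a branch of an algebraic point of $Y$. This point lies in $T_Y$ by (M3).
\end{proof}

\subsection{Cyclic covers and uniqueness}
A single set $T_Y$ may have several elements, as two Weierstrass sections of a hyperelliptic family show. The next lemma implies that this ambiguity disappears in the tower.

\begin{lemma}\label{lem:separate}
Let $Y$ be a non-isotrivial holomorphic family of compact Riemann surfaces $Y_\tau$ of genus at least $2$ over a disc, and let $y,y'$ be holomorphic sections. Suppose that on every connected cyclic \'etale cover of $Y$, they have lifts whose difference has constant Betti coordinates. Then $y=y'$.
\end{lemma}
\begin{proof}
Suppose not, and shrink the disc so that $y$ and $y'$ are disjoint. For $a\in H^1(Y,\Z)$, let $\alpha$ be its harmonic representative on $Y_\tau$, and put $\beta(a)=\int_y^{y'}\alpha\in\R/\Z$. The homomorphism $\beta$ is independent of $\tau$ by hypothesis, and non-zero by Abel's theorem. Let $*=*_\tau$ be the Hodge star of $Y_\tau$, extended $\C$-linearly. We will show that
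\begin{equation}\label{eq:plane}
\text{if }\beta(a)\neq0,\text{ then the plane }\R a+\R\,{*_\tau a}\subset H^1(Y,\R)\text{ is independent of }\tau .
\end{equation}

We may assume that $a$ is primitive. Let $y_n,y'_n$ be the given lifts to the cyclic cover defined by $a \bmod n$. On a fiber of this cover, let $u_n$ be a real function with
\[
d{*du_n}=\delta_{y_n}-\delta_{y'_n}.
\]
By the reciprocity law, the periods of $*du_n$ are, up to sign and integers, Betti coordinates of $y_n-y_n'$. So they are independent of $\tau$.

Put $\epsilon=2\pi/n$ and $\chi=\exp(i\epsilon\int_{y_n}\alpha)$, a function on the cover. Let $\phi$ be the deck transformation with $\phi^*\chi=e^{i\epsilon}\chi$, and set
\[
v=\sum_{j=0}^{n-1}e^{-ij\epsilon}(\phi^j)^*u_n,\qquad c=\chi(y_n')^{-1}.
\]
Since $c=e^{-i\epsilon\beta_n}$ for some real number $\beta_n\equiv\beta(a)\bmod\Z$, the number $c$ is independent of $\tau$, and $\epsilon=O(|1-c|)$. Here and below, estimates are for fixed $\tau$ as $n\to\infty$. The function $w=v/\chi$ descends to $Y_\tau$ and satisfies
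\[
L_\epsilon w:=d{*dw}+2i\epsilon\,dw\wedge{*\alpha}-\epsilon^2w\,\alpha\wedge{*\alpha}=\delta_y-c\,\delta_{y'} .
\]
Write $w=m+w_0$, with $m$ constant and $\int w_0\,\alpha\wedge{*\alpha}=0$. Integrating, we find
\[
m=-\frac{1-c}{\epsilon^2\|\alpha\|^2},\qquad
L_\epsilon w_0=\delta_y-\delta_{y'}+(1-c)\Big(\delta_{y'}-\frac{\alpha\wedge{*\alpha}}{\|\alpha\|^2}\Big).
\]
The Green's operator is bounded from measures of total mass zero to the Sobolev space $W^{1,1}$, while $L_\epsilon-L_0$ has norm $O(\epsilon)$ from $W^{1,1}$ to measures. Normalizing $u_1$ in the same way as $w_0$, we get $w_0=u_1+O(|1-c|)$ in $W^{1,1}$. By interior elliptic estimates, the same holds in $C^1$ on compact sets avoiding $y$ and $y'$.

Let $\gamma$ be a loop avoiding $y$ and $y'$, with $a(\gamma)=0$. Using a fixed path from $y$ to $\gamma$, lift it to a loop $\widetilde\gamma$ on which $\chi=1+O(\epsilon)$. Since $*dv=\chi\,({*dw_0}+i\epsilon(m+w_0){*\alpha})$, the estimates above give
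\[
\frac{\epsilon}{1-c}\Big(\int_{\widetilde\gamma}{*dv}-\int_\gamma{*du_1}\Big)=-\frac{i}{\|\alpha\|^2}\int_\gamma{*\alpha}+O(\epsilon).
\]
The left side is independent of $\tau$, and so is its limit. Hence the class of $*\alpha/\|\alpha\|^2$ is constant modulo $\R a$, which proves \eqref{eq:plane}.

The complement of a proper subgroup of a lattice is Zariski dense. So \eqref{eq:plane} gives $a\wedge{*_0a}\wedge{*_\tau a}=0$ in $\bigwedge^3H^1(Y,\R)$ for all real classes $a$. In other words, $*_\tau$ preserves every complex line for the complex structure $*_0$. In complex dimension at least $2$, an additive map with this property is a complex scalar. Therefore $*_\tau=\pm{*_0}$, and the sign is $+$ by continuity. By Torelli's theorem the family is isotrivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:exist}]
By Lemma \ref{lem:isotrivial}, we may assume that some pair varies. By Lemma \ref{lem:finite}, $\varprojlim T_Y$ is non-empty. We claim that it is a single point. In case (b), we saw that each $T_Y$ is a single point. In case (a), let $(y_Y)$ and $(y'_Y)$ be two elements, so that $y_Y-y'_Y\in J_Y^\flat$ for all $Y$. Fix $Y$, and a disc on which $y_Y$ and $y'_Y$ have holomorphic branches. Over this disc every cyclic \'etale cover of $Y$ is dominated by a neighbourhood, and norm maps preserve the constancy of Betti coordinates. So Lemma \ref{lem:separate} gives $y_Y=y'_Y$.

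The unique element is fixed by $\Gal(\overline K/K)$, so it is a compatible system of points $y_Y\in Y(K)$. A rational section of an abelian scheme over a smooth variety is regular \cite[\S8.4, Cor.~6]{BLR90}. Applying this to $y_Y-\nu_Y$, we see that $y_Y$ extends to a section over $B$.
\end{proof}

Both alternatives in the proposition provide a section of $f$, so we obtain:

\begin{corollary}\label{cor:weak}
A family of curves which has a section functor has an algebraic section.
\end{corollary}

\section{Higgs fields and surjectivity}\label{sec:surj}

So far we have only identified the profinite splitting of $\Phi$. In this section, we show that it determines $\Phi$. The main step is the following proposition.

\begin{proposition}\label{prop:rigid}
Let $s$ be a non-constant section of $f$. Let $z$ be a tensor automorphism of the functor $V\mapsto s^*V_\C$ from $\VMHS_\Z(X)$ to local systems on $B$. If $z$ is the identity on pullbacks, then $z=1$.
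\end{proposition}

\subsection{A vanishing lemma}
We choose a point $b$, and a smooth germ of a curve through $b$ with coordinate $t$, as follows. If $f$ is not isotrivial, the Kodaira--Spencer class of the germ at $b$ should be non-zero. If $f$ is isotrivial, then $s$ is locally a non-constant map to the fiber, and its derivative along the germ should be non-zero at $b$. Put $C=X_b$ and $x=s(b)$. Restricting the cotangent bundle of the total space over the germ to $C$, we get an extension
\begin{equation}\label{eq:KS}
0\to\mc O_C\,dt\to\mc N\to\omega_C\to0 ,
\end{equation}
whose class is the Kodaira--Spencer class. For $V\in\VMHS_\Z(X)$, let $V^\gr=\Gr_F(V\otimes\mc O_X)|_C$. It has a nilpotent Higgs field $\theta\colon V^\gr\to V^\gr\otimes\mc N$, with vertical part $\theta^v\colon V^\gr\to V^\gr\otimes\omega_C$.

Let $E$ be the dual of the extension attached by (H4) to $y\mapsto y-s(f(y))$, i.e.\ the dual of the first canonical variation of Hain and Zucker \cite{HZ87}. It is an extension
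\[
0\to\Z\to E\to f^*R^1f_*\Z\to0
\]
which is split along $s$. We have $E^\gr=E^0\oplus E^1$, with $\mc O_C\subset E^0$ and $E^1=H^0(\omega_C)\otimes\mc O_C$. The Higgs field kills $E^0$ and maps $E^1$ to $E^0\otimes\mc N$. Differentiating abelian integrals shows that $\theta^v$ is, up to sign, the evaluation map $E^1\to\omega_C\subset E^0\otimes\omega_C$. Evaluation is onto $\omega_C$; let $M$ be its kernel. Using multiplication by $1\in\mc O_C$ as transition maps, form the sheaves of algebras
\[
\mc R=\varinjlim_k\Sym^kE^0,\qquad \mc S=\varinjlim_k\Sym^kE^\gr=\mc R\otimes\Sym^\bullet E^1 .
\]
The Higgs field acts on $\mc S$ as an $\mc R$-linear derivation.

Given $V$, let $\mc K$ be the kernel of $\theta^v$ on $V^\gr\otimes\mc S$. On $\mc K$ we can write $\theta=\vartheta\,dt$. Since $\theta\wedge\theta=0$, the map $\vartheta$ is an endomorphism of $\mc K$. It is $\mc R$-linear and locally nilpotent. In the same way we get $\vartheta\colon M\to E^0\subset\mc R$. Let $\Sigma\subset\Spec_C\mc R$ be the closed subscheme cut out by $\vartheta(M)$.

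\begin{lemma}\label{lem:affine}
The scheme $\Sigma$ is affine.
\end{lemma}
\begin{proof}
Suppose first that $f$ is not isotrivial, and let $C^1\to C$ be the affine bundle of splittings of \eqref{eq:KS}. It is the complement in $\mathbb P(\mc N)$ of the section $\mathbb P(\omega_C)$, which has self-intersection $2g-2>0$. A complete curve in $C^1$ would split \eqref{eq:KS} on a finite cover of $C$, and then on $C$ by taking traces. So there is no such curve. By Nakai's criterion the section is ample, and $C^1$ is affine.

Over $\Sigma$, the map $\theta\colon E^1\to\mc R\otimes\mc N$ kills $M$, so it induces a splitting of the pullback of \eqref{eq:KS}. This defines a $C$-morphism $\Sigma\to C^1$. It is affine because $\Sigma\to C$ is affine and $C^1\to C$ is separated. Hence $\Sigma$ is affine.

Now suppose that $f$ is isotrivial, and let $\dot s\in T_xC$ be the derivative of $s$. The fiber of $M$ at $y$ is $H^0(\omega_C(-y))$, and $\vartheta$ sends a form $\eta$ in it to the constant $\pm\eta(\dot s)$. So $\Sigma$ lies over the finite set of points having the same canonical image as $x$. Being affine over $C$, it is affine.
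\end{proof}

\begin{lemma}\label{lem:vanish}
The sheaf $\mc K$ is locally a direct summand of $V^\gr\otimes\mc S$, and its fiber at $x$ is the kernel of $\theta^v$ on the fiber. Moreover, $\vartheta$ is surjective on $H^1(C,\mc K(-x))$.
\end{lemma}
\begin{proof}
Locally, trivialize $\omega_C$ and write $E^1=\mc O u\oplus M$ with $\theta^v u=1$. Then $\theta^v=\partial/\partial u+\theta^v_V$, where $\theta^v_V$ is nilpotent. This operator is conjugate to $\partial/\partial u$ by $\exp(u\theta^v_V)$, which proves the first assertion.

Let $m$ be a local section of $M$, and put $r=\vartheta m$. If $\kappa$ is a local section of $\mc K$ with $\vartheta^j\kappa=0$, then a telescoping sum gives
\[
r^j\kappa=\vartheta\Big(\sum_{i=0}^{j-1}(-1)^i\frac{m^{i+1}}{(i+1)!}\,r^{j-1-i}\,\vartheta^i\kappa\Big).
\]
So the cokernel $\mc Q$ of $\vartheta$ on $\mc K(-x)$ is a quasi-coherent $\mc R$-module supported on $\Sigma$. It is thus a filtered union of successive extensions of $\mc O_\Sigma$-modules, and $H^1(C,\mc Q)=0$ by Lemma \ref{lem:affine}. Since $H^1$ is right exact on a curve, the lemma follows.
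\end{proof}

\subsection{The centralizer of a section}
Let $j\colon X-s(B)\to X$ be the inclusion. For $V\in\VMHS_\Z(X)$, put $\mc Z(V)=R^1f_*(j_!j^*V)$, an admissible variation by (H3). Its stalk at $b$ is $H^1(C,x;V)$, the group of $1$-cocycles $\Lambda\to V_x$, on which $\Gamma$ acts through $s_*$. The coboundary map $\delta\colon V_x\to\mc Z(V)_b$, $(\delta e)(\lambda)=\lambda e-e$, is a morphism of mixed Hodge structures. By the degeneration of the Hodge spectral sequence \cite{Sai90},
\begin{equation}\label{eq:dolbeault}
\Gr_F\mc Z(V)_{b,\C}=\mathbb H^1\big(C,[V^\gr(-x)\xrightarrow{\theta^v}V^\gr\otimes\omega_C]\big),
\end{equation}
and $\Gr_F\delta$ is the connecting map from the fiber of $V^\gr$ at $x$. By the Katz--Oda construction \cite{KO68}, the Higgs field on \eqref{eq:dolbeault} in the direction $d/dt$ is computed, up to sign, as follows: lift a cocycle to the complex with values in $\bigwedge^\bullet\mc N$, apply the differential, and take the coefficient of $dt$.

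Fix a non-zero vector in $T_xC$, and let $\Theta$ be the value of $\theta^v$ on it. By (H1), $\Theta$ is a nilpotent endomorphism of each $V_{x,\C}$, and it satisfies the Leibniz rule on tensor products.

\begin{lemma}\label{lem:kernel}
Let $z$ be as in Proposition \ref{prop:rigid}. For every $V$, it fixes each $e\in V_{x,\C}$ with $\Theta e=0$.
\end{lemma}
\begin{proof}
We first explain how to evaluate cocycles at $z$. As $f_*j_!j^*V=0$, adjunction gives a map $f^*\mc Z(V)[-1]\to j_!j^*V\to V$. By (H3), it defines an extension of admissible variations
\[
0\to V\to U\to f^*\mc Z(V)\to0,
\]
split along $s$. This is the tautological extension: $\lambda\in\Lambda$ acts on $U_x=V_x\oplus\mc Z(V)_b$ by $(v,u)\mapsto(\lambda v+u(\lambda),u)$. Since $z$ is trivial on the quotient, we can define $u(z)$ by $z(0,u)=(u(z),u)$. The map $u\mapsto u(z)$ is $\Gamma$-equivariant, because $z$ is. For any $v$, the vector $(-v,\delta v)$ is fixed by $\Lambda$, hence by $z$ (Lemma \ref{lem:formal}). This says that
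\begin{equation}\label{eq:coboundary}
(\delta v)(z)=zv-v .
\end{equation}

Apply this to $V_k=V\otimes\Sym^kE$ and $e_k=e\otimes1^k$. The splitting of $s^*E$ gives a projection $s^*V_k\to s^*V$ with $v\otimes 1^k\mapsto v$. Composing with evaluation at $z$, we get a map of local systems $c_k\colon\mc Z(V_k)_\C\to s^*V_\C$. Since $z$ fixes $1\in E$, equation \eqref{eq:coboundary} gives $c_k(\delta e_k)=ze-e$.

By \eqref{eq:dolbeault}, there is a natural map
\[
H^1(C,\mc K(-x))\to\varinjlim_k\Gr_F\mc Z(V_k)_{b,\C},
\]
which carries $\vartheta$ to the Higgs field $\theta_t$ in the direction $d/dt$, up to sign. As $\Theta e=0$, the vector $e\otimes1$ lies in the fiber of $\mc K$ at $x$. So the class of $\delta e_k$ is in the image of this map. Choose $n$ with $\theta_t^n=0$ on $(s^*V)_{b,\C}$. By Lemma \ref{lem:vanish}, for large $k$ we can write $\delta e_k=\theta_t^nu$. Then Lemma \ref{lem:formal} gives
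\[
ze-e=c_k(\theta_t^nu)=\theta_t^nc_k(u)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:rigid}]
Given $V$, let $V'=V\oplus E$ and consider the unipotent subgroup $\exp(\C\Theta)\subset\mathrm{GL}(V'_{x,\C})$. By Chevalley's theorem \cite[Prop.~3.1]{Del82}, it is the stabilizer of a line in some direct sum of tensor spaces on $V'_{x,\C}$. Being nilpotent, $\Theta$ kills this line, so $z$ fixes it by Lemma \ref{lem:kernel}. Hence $z=\exp(a\Theta)$ on $V'_{x,\C}$ for some $a\in\C$.

On $E_{x,\C}=\C\oplus H^{1,0}(C)\oplus H^{0,1}(C)$, the operator $\Theta$ kills $H^{0,1}$ and is non-zero on $H^{1,0}$. The complex conjugate $\overline z$ satisfies the same hypotheses as $z$, so it fixes $H^{0,1}$ pointwise by Lemma \ref{lem:kernel}. Thus $z$ fixes $H^{1,0}$ pointwise. This forces $a=0$, so $z$ is the identity on $V$.
\end{proof}

\subsection{Bijectivity of the section map}

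\begin{lemma}\label{lem:descent}
Let $s$ be a non-constant section and $\Phi$ a section functor. Any $\Gamma$-equivariant tensor isomorphism $\iota\colon\Phi(V)_b\otimes\wh\Z\cong V_{s(b)}\otimes\wh\Z$ which is the identity on pullbacks comes from an isomorphism $\Phi\cong s^*$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:rigid}, there is at most one $\Gamma$-equivariant tensor isomorphism $\varphi\colon\Phi(V)_{b,\C}\cong V_{s(b),\C}$ which is the identity on pullbacks. Each prime $p$ and embedding $\Q_p\hookrightarrow\C$ produces one from $\iota$. So $\varphi$ exists, and by uniqueness it is fixed by $\Aut(\C)$. It is therefore defined over $\Q$, and agrees with $\iota$ over every $\Q_p$. A finitely generated abelian group $H$ is the fiber product of $H\otimes\Q$ and $H\otimes\wh\Z$ over $H\otimes\wh\Z\otimes\Q$. It follows that $\iota$ restricts to an isomorphism of integral local systems $\Phi(V)\cong s^*V$.

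By (H1) and Lemma \ref{lem:formal}, the conjugate of $\varphi$ by an element of $\mathbb T$ has the same properties as $\varphi$, so it equals $\varphi$. Thus $\varphi$ is a flat section of $\Phi(V)^\vee\otimes s^*V$ lying in $I^{0,0}$ at $b$. By (H2), it lies in $F^0\cap W_0$ everywhere. So it is a morphism of variations, and the same holds for its inverse.
\end{proof}

\begin{corollary}\label{cor:bijective}
If $f$ has no constant section, then $\sec_{\text{Hdg}}$ is a bijection.
\end{corollary}
\begin{proof}
Injectivity holds for every family by \cite[Prop.~5.2.1]{Xu24}; here is a short argument. An isomorphism $s_1^*\cong s_2^*$ restricts on pullbacks to an automorphism of the identity functor of $\VMHS_\Z(B)$. Composing with the inverse, we may assume that this automorphism is trivial. Then the extension attached to $y\mapsto y-s_1(f(y))$ has the same class along $s_1$ and $s_2$, so $s_1=s_2$ by Abel's theorem.

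Let $\Phi$ be a section functor. Proposition \ref{prop:exist} gives compatible sections $s_Y$; put $s=s_X$. There is an \'etale path in $C$ from $x$ to $s(b)$ which carries the base point of each neighbourhood $Y$ to $s_Y(b)$. Transported along this path, $s_*(\wh\Gamma)$ lies in $\bigcap_NN\sigma(\wh\Gamma)=\sigma(\wh\Gamma)$, so $s_*=\sigma$. Lemmas \ref{lem:sigma} and \ref{lem:descent} now give $\Phi\cong s^*$.
\end{proof}

\begin{corollary}\label{cor:top}
Let $s,s'$ be sections of a family of curves, with $s$ non-constant. If they induce $\wh\Lambda$-conjugate splittings of $\wh\Pi\to\wh\Gamma$, then $s=s'$. In particular, $\sec_{\text{top}}$ is injective for every Kodaira fibration.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:descent} to $\Phi=s'^*$, and use the injectivity of $\sec_{\text{Hdg}}$.
\end{proof}

\section{Constant sections and counterexamples to surjectivity}\label{sec:counter}

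In this section, we finish the proof of Theorem \ref{thm:main} by showing that its hypothesis is necessary.

\begin{proposition}\label{prop:counter}
If $f$ has a constant section $s$, then $\sec_{\text{Hdg}}$ is not surjective.
\end{proposition}

Put $x=s(b)$, and let $G\subset\Aut(C,x)$ be the finite monodromy group. For a prime $n$, let $q\colon Y\to X$ be the cover attached to $N\cdot s_*\Gamma$, where $N=\ker(\Lambda\to H_1(C,\Z/n))$. The section $s$ lifts to a constant section $s_Y$, and $G$ acts on $Y_b$ fixing $s_Y(b)$.

\begin{lemma}\label{lem:genus}
For large $n$, the curve $Y_b/G$ has genus at least $2$.
\end{lemma}
\begin{proof}
An element $\gamma\neq1$ of $G$ acts non-trivially on $H_1(C,\Z)$, hence on $H_1(C,\Z/n)$ for large $n$. Its fixed points on $Y_b$ above a given point of $C$, if there are any, form a torsor under $H_1(C,\Z/n)^\gamma$. So it has $O(n^{2g-1})$ fixed points. Since $Y_b$ has Euler characteristic $n^{2g}(2-2g)$, the Riemann--Hurwitz formula gives the result.
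\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:counter}]
Let $\mathfrak n$ be the vector space of tensor derivations of $V\mapsto V_{x,\C}$ which vanish on pullbacks. Suppose that $\zeta\in\mathfrak n$ commutes with $s_*\Gamma$ and lowers the weight filtration. Then $e^\zeta$ is a flat automorphism of each $s^*V_\C$, and it is trivial on $\Gr^W$. Let $\Phi_\zeta(V)$ be $s^*V$ with the same lattice and weight filtration, but with Hodge filtration $e^\zeta F^\bullet$. This is again an admissible graded-polarizable variation, and $\Phi_\zeta$ is a section functor.

Fix $n$ as in Lemma \ref{lem:genus}. Let $E_Y$ be the variation $E$ of Section \ref{sec:surj} for $(Y,s_Y)$, and put $V=q_*E_Y$. Then $V_x$ is the direct sum of the stalks of $E_Y$ at the points of $q^{-1}(x)$. Let $H$ be the summand at $s_Y(b)$, which is the split extension of $H^1(Y_b,\Z)$ by $\Z$. We claim that for each $h\in H_1(Y_b,\C)^G$, there is a $\zeta$ as above which preserves these summands and acts on $H$ by $h\colon H^1(Y_b,\C)\to\C$.

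For $\lambda\in N$, the logarithms of the unipotent parts of $\lambda$ on all stalks define an element of $\mathfrak n$. It preserves the summands of $V_x$, has weight $-1$ there, and acts on $H$ by the homology class of $\lambda$, up to sign. So some linear combination of these elements acts on $H$ by $h$. Next, the image under $s_*$ of $\ker(\Gamma\to G)$ commutes with $\Lambda$, hence with $\mathfrak n$ by Lemma \ref{lem:formal}. Thus $\Gamma$ acts on $\mathfrak n$ through $G$, and we may average our element over $G$. Finally, take its component of weight $-1$ for the Deligne grading. By Lemma \ref{lem:formal}, this component still commutes with $s_*\Gamma$. This proves the claim.

As $h$ varies, the extension class of the summand $H$ of $\Phi_\zeta(V)_b$ ranges over the image of $H_1(Y_b,\C)^G$ in $\Jac(Y_b)$. By Lemma \ref{lem:genus}, this is an abelian variety of dimension at least $2$. On the other hand, if $\Phi_\zeta$ comes from an algebraic section, then $\Phi_\zeta(V)_b$ is isomorphic to $V_y$ for some $y\in C$. A lift of $y$ to $Y_b$ identifies $\Gr^WV_y$ with $\Gr^WV_x$, and the extension class of $V_y$ depends holomorphically on the lift. The integral graded pieces have only countably many automorphisms. So the classes which arise from algebraic sections lie in a countable union of holomorphic images of the curve $Y_b$. Such a union cannot cover an abelian variety of dimension at least $2$.
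\end{proof}

\end{document}
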